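\documentclass[11pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem*{example}{Example}

\newcommand*{\C}{\mathbb{C}}
\newcommand*{\Q}{\mathbb{Q}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\field}{\mathbb{F}}
\newcommand*{\F}{\mathcal{F}}
\newcommand*{\G}{\mathcal{G}}
\newcommand*{\I}{\mathcal{I}}
\newcommand*{\M}{\mathcal{M}}
\newcommand*{\g}{\mathfrak{g}}
\newcommand*{\n}{\mathfrak{n}}
\newcommand*{\rk}{\mathrm{rk}}
\newcommand*{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dist}{dist}

\title{A straightening law for graph invariants\\ of small edge connection rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

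\begin{document}
\maketitle

\begin{abstract}
Let $f$ be any invariant of graphs of bounded degree, with values in a field of characteristic zero. Suppose that a single edge connection matrix $M_{f,2k}$ has rank less than $(2k-1)!!$. We prove that $f$ is then determined, by a universal linear formula, by its values on graphs whose cutwidth is polynomial in $k$. Neither multiplicativity nor positivity is assumed. It follows that exponential growth of the edge connection ranks is certified by finitely many of the matrices, and that every invariant with such growth has a finite description and an algorithm that is single exponential in the treewidth. We also obtain an explicit finite test for the equality of mixed partition functions, a setting in which Hilbert's finiteness theorem is not available.
\\[.5cm]
\textbf{Keywords:} Cutwidth, edge connection matrix, graph invariant, Lie superalgebra, mixed partition function, tensor invariants.
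\end{abstract}

\section{Introduction}
Let $\field$ be a field of characteristic zero and fix an integer $\Delta\geq 2$. We write $\G$ for the set of isomorphism classes of finite graphs of maximum degree at most $\Delta$. Loops, parallel edges and circles (edges without vertices) are permitted. A \emph{graph invariant} is an arbitrary function $f:\G\to\field$. In this paper we show that one inequality for the rank of one connection matrix reduces the evaluation of $f$ to graphs of bounded width.

An \emph{$l$-fragment} is a graph as above in which $l$ vertices of degree one, the \emph{open ends}, carry the labels $1,\ldots,l$. Let $\F_l$ denote the set of $l$-fragments. From $F,H\in\F_l$ we obtain a graph $F*H$ by fusing, for each label, the two edges that end in that label and erasing the open ends. The \emph{edge connection matrices} of $f$ are
\begin{equation}
M_{f,l}:=\bigl(f(F*H)\bigr)_{F,H\in\F_l}.
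\end{equation}
We say that $f$ has \emph{exponential rank} if $\rk(M_{f,l})\leq C^{l+1}$ for some constant $C$ and all $l$. For an invariant defined on graphs of all degrees, restriction to $\G$ can only lower the ranks.

These matrices were used by Szegedy \cite{Szegedy} to recognize partition functions of the vertex models of de la Harpe and Jones \cite{HJ}. For such functions the ranks were determined by Regts \cite{Regts} over the reals and by Draisma and Regts \cite{DR} over algebraically closed fields of characteristic zero. One can also ask what small ranks imply about $f$. Lov\'asz \cite[\S2.5.2]{Lov09} raised this problem, for vertex connection matrices, and singled out exponential growth as a case of interest. For edge connection matrices of \emph{multiplicative} invariants there is now an answer, due to Schrijver \cite{Sch}, Regts and Sevenster \cite{RS} and Whistler \cite{Wh}; see Section~\ref{sec:versus}. Many natural invariants of exponential rank, such as the number of Hamiltonian cycles, are not multiplicative.

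To state our result, recall that a graph or fragment has \emph{cutwidth} at most $w$ if its vertices, open ends included, can be ordered so that at most $w$ edges leave each initial segment. Put
\begin{equation}
w(k):=8k^2\Delta(8k+1)^{\Delta}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $k\geq1$ and $G\in\G$. There exist graphs $G_1,\ldots,G_s$ of cutwidth at most $w(k)$, with the same degree sequence as $G$, and rational numbers $c_1,\ldots,c_s$, such that
\begin{equation}\label{eq:main}
f(G)=\sum_{i=1}^s c_if(G_i)
\end{equation}
for every graph invariant $f$ with $\rk(M_{f,2k})<(2k-1)!!$.
\end{theorem}

Here $(2k-1)!!$ is the number of perfect matchings on $2k$ points. The other connection matrices of $f$ may have infinite rank. In contrapositive form the theorem is a general lower bound: a nonzero invariant that vanishes on all graphs of cutwidth at most $w(k)$ has $\rk(M_{f,2k})\geq(2k-1)!!$.

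Theorem~\ref{thm:main} plays for graphs the role that Shirshov's height theorem plays for words: a single identity allows every object to be rewritten in terms of objects of a restricted shape. As with words, a finiteness theorem follows.

\begin{theorem}\label{thm:exp}
For a graph invariant $f$ the following are equivalent.
\begin{enumerate}
\item[\rm(i)] $f$ has exponential rank.
\item[\rm(ii)] There is a $k\geq 1$ such that $\rk(M_{f,2k})<(2k-1)!!$ and $\rk(M_{f,l})<\infty$ for all $l\leq 2w(k)$.
\end{enumerate}
If these conditions hold, then there is one algorithm, using finitely many constants from $\field$, that computes $f(G)$ for every $G\in\G$ in $2^{O(t)}N^{O(1)}$ field operations. Here $t$ is the treewidth of $G$ and $N$ is its number of vertices and circles.
\end{theorem}

Dynamic programming in the manner of Lov\'asz and Welsh achieves this running time when it is supplied with tables that describe $f$ at the width in question; see \cite[Theorem 6.48]{Lov12} and \cite{RS}. The point of the last assertion is that a fixed finite amount of data serves for all widths.

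The paper is arranged as follows. Section~\ref{sec:versus} compares our setting with the multiplicative one. In Section~\ref{sec:framework} we state a spanning theorem for the group algebra of the symmetric group (Theorem~\ref{thm:main2}) and derive Theorem~\ref{thm:main} from it. Section~\ref{sec:chains} contains a rearrangement result for tensor products of representations of a reductive group. In Section~\ref{sec:proof} we transfer it to a Lie superalgebra and prove Theorem~\ref{thm:main2}. Section~\ref{sec:exp} contains the proof of Theorem~\ref{thm:exp} and the application to partition functions.

\section{Multiplicative versus general}\label{sec:versus}
Regts and Sevenster \cite{RS} introduced \emph{mixed partition functions}, in which some of the colors of a vertex model are fermionic. They showed that a model with $n$ colors in total has $\rk(M_{f,l})\leq n^l$. Their conjecture that the converse holds was recently proved.

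\begin{theorem}[\cite{Wh}]\label{thm:whistler}
Let $f$ be a complex valued invariant of graphs of arbitrary degrees, with $f(\emptyset)=1$. Then $\rk(M_{f,l})\leq R^l$ for some $R$ and all $l\geq0$ if and only if $f$ is a mixed partition function.
\end{theorem}

The case $l=0$ of the hypothesis says that $f$ is multiplicative over disjoint unions. Without it there may be no model, even if linear combinations are allowed.

\begin{example}
Let $f(G)$ be the number of Hamiltonian cycles of $G$, circles being ignored. It has exponential rank, by the bounds on the matchings connectivity matrix in \cite{CLN}. It vanishes on the disjoint union of any two graphs that both have a vertex. By the linear independence of characters, $f$ is therefore not a linear combination of multiplicative invariants. A single exponential algorithm for $f$ was found in \cite{BCKN} by means of a determinantal formula. Theorem~\ref{thm:exp} produces such an algorithm on $\G$ from the rank bound alone.
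\end{example}

Finiteness of all ranks is not enough for a finite description, as was observed in \cite{LM}. In fact the growth condition in Theorem~\ref{thm:exp} cannot be relaxed to $2^{O(l\log l)}$.

\begin{example}
Let $\Delta\geq3$ and let $X_1,X_2,\ldots$ be distinct cubic graphs with edge expansion at least $\eta>0$. Choose the values $f(X_j)$ arbitrarily and let $f$ vanish elsewhere. If $F*H=X_j$ with $F,H\in\F_l$, then $F$ or $H$ has at most $l/\eta$ unlabeled vertices. So all nonzero entries of $M_{f,l}$ are covered by $2^{O(l\log l)}$ rows and columns. Nevertheless $f$ need not be computable.
\end{example}

For ordinary vertex models with a fixed number of colors, some bound on the cutwidth follows from Hilbert's theorem that the invariant ring is finitely generated. The general degree bounds \cite{Der} give an exponential bound in this way. This argument breaks down in the presence of fermionic colors. Already the supertraces $x^j-y^j$ of the powers of a diagonal matrix of size $1|1$ generate an algebra that is not finitely generated. Thus one has to allow arbitrarily large connected graphs, and we bound their width instead.

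\section{Framework and preliminaries}\label{sec:framework}
Extend gluing bilinearly to the spaces $\field\F_l$ of formal linear combinations of fragments. For a graph invariant $f$ put
\begin{equation}
\I_l:=\{\gamma\in\field\F_l\mid f(\gamma*H)=0\text{ for all }H\in\F_l\}.
\end{equation}
Then $\rk(M_{f,l})=\dim\field\F_l/\I_l$. The space $\I_l$ is stable under permutations of the labels. Since gluing is associative, these spaces also have the following \emph{substitution property}: gluing an element of $\I_j$ to $j$ of the open ends of a $(j+l)$-fragment gives an element of $\I_l$.

Let $A$ be a finite set of \emph{nodes}. Each node has at most $\Delta$ \emph{legs}, and each leg is an \emph{input} or an \emph{output}. Suppose that there are $M$ inputs and $M$ outputs altogether. A \emph{diagram} on $A$ is a bijection from the inputs to the outputs, which we picture as a system of $M$ strands. Its cutwidth is that of the resulting graph on $A$. Numbering the inputs and the outputs identifies the set of diagrams with the symmetric group $S_M$.

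Let $S^\lambda$ be the irreducible $S_M$-module indexed by the partition $\lambda$. The \emph{Durfee size} $d(\lambda)$ is the side of the largest square contained in $\lambda$. Let $I_m\subseteq\Q S_M$ be the sum of the blocks indexed by the partitions $\lambda$ with $d(\lambda)>m$. We use the same symbol after extending scalars.

\begin{theorem}\label{thm:main2}
Let $m\geq1$. Then $\Q S_M/I_m$ is spanned by the diagrams on $A$ of cutwidth at most
\[
w_m:=2m^2\Delta(4m+1)^\Delta.
\]
\end{theorem}

This will be proved in Section~\ref{sec:proof}. To apply it to a fragment $F\in\F_l$, take one node for each vertex or open end of $F$, with an output for each incident edge end. Take also one node with two inputs for each edge of $F$ that is not a circle. The nodes of the second kind define a perfect matching $\mu_0$ of the inputs, so a diagram $\pi$ defines a perfect matching $\pi(\mu_0)$ of the outputs. Let $F_\pi$ be the fragment that has the vertices, open ends and circles of $F$, and whose other edges are given by $\pi(\mu_0)$. The fragment $F$ is itself of this form.

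The cutwidth of $F_\pi$ is at most that of $\pi$. Indeed, if a cut of the node set separates the two ends of an edge, then one of the two strands forming that edge crosses the cut.

\begin{lemma}\label{lem:hook}
If $\rk(M_{f,2k})<(2k-1)!!$, then the linear map $\pi\mapsto F_\pi$ sends $I_{2k}$ into $\I_l$.
\end{lemma}

\begin{proof}
We use the following theorem of Abeasis \cite{Ab}. For a vector space $E$, the ideal of
\[
\Sym(\Sym^2E)=\bigoplus_\lambda \mathbb{S}_{2\lambda}(E)
\]
generated by the Schur module $\mathbb{S}_{2\kappa}(E)$ is $\bigoplus_{\lambda\supseteq\kappa}\mathbb{S}_{2\lambda}(E)$. Let $X$ be a basis of $E$ of even size and pass to the weight $(1,\ldots,1)$. We find that the space $\M(X)$ spanned by the perfect matchings of $X$ is the multiplicity free sum of the $S^{2\lambda}$ with $|\lambda|=|X|/2$. Moreover, for $|\kappa|=k$, the sum of the $S^{2\lambda}$ with $\lambda\supseteq\kappa$ is spanned by the elements $\gamma\sqcup\mu$, where $Y\subseteq X$ has size $2k$, $\gamma\in S^{2\kappa}\subseteq\M(Y)$, and $\mu$ is a perfect matching of $X\setminus Y$.

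The perfect matchings of $\{1,\ldots,2k\}$ are $2k$-fragments. By hypothesis their span meets $\I_{2k}$ nontrivially. The intersection is an $S_{2k}$-module, so it contains $S^{2\kappa}$ for some partition $\kappa$ of $k$.

Now let $X$ be the set of outputs. By the substitution property, the map $\M(X)\to\field\F_l$ sends each element $\gamma\sqcup\mu$ as above into $\I_l$. Hence it sends $S^{2\lambda}$ into $\I_l$ whenever $\lambda\supseteq\kappa$. The map $\pi\mapsto\pi(\mu_0)$ is equivariant for permutations of $X$, so it sends $I_{2k}$ into the sum of the $S^{2\lambda}$ with $d(2\lambda)>2k$. Each such $\lambda$ contains a $k\times k$ square, and therefore contains $\kappa$.
\end{proof}

Since $w_{2k}=w(k)$, Theorem~\ref{thm:main2} and Lemma~\ref{lem:hook} give the following statement. Its case $l=0$ is Theorem~\ref{thm:main}.

\begin{prop}\label{prop:fragments}
For $F\in\F_l$ and $k\geq1$ there is a rational linear combination $\gamma$ of fragments $F_\pi$ of cutwidth at most $w(k)$ such that $F-\gamma\in\I_l$ for every $f$ with $\rk(M_{f,2k})<(2k-1)!!$.
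\end{prop}

\section{Chains in tensor products}\label{sec:chains}
Steinitz's lemma says that short vectors with sum zero can be ordered so that all partial sums are bounded. In this section we prove a statement of this kind for highest weights. The Koszul complex and the zonotope in the proof are adapted from the work of \v{S}penko and Van den Bergh on non-commutative resolutions \cite[\S11]{SVdB}. We need a multilinear version with bounds independent of the number of tensor factors, and we give the argument in full.

Let $H$ be a connected reductive group over $\C$. Fix a maximal torus and a set of positive roots. Let $\n$ be the span of the positive root vectors, $\mathfrak b\supseteq\n$ the Borel subalgebra, and $\rho$ half the sum of the positive roots. Choose an inner product on the real weight space that is invariant under the Weyl group $\mathcal W$. Let $B$ be a finite $\mathcal W$-stable set of weights, let $R\geq\max_{\beta\in B}|\beta|$, and put $r:=\dim\n+1$. Define
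\begin{align}
Z&:=\mathrm{conv}(\mathcal W\rho)+\sum_{\beta\in B}[0,r]\beta,\\
\Omega&:=\{\chi\text{ a dominant weight}\mid\dist(\chi+\rho,Z)\leq R\}.
\end{align}
The polytope $Z$ is $\mathcal W$-stable and contains $\rho$, so $0\in\Omega$. Let $\Omega^+$ be the set of dominant weights of the form $\chi+\beta_1+\cdots+\beta_p$ with $\chi\in\Omega$, $\beta_i\in B$ and $0\leq p\leq r$. For an $H$-module $Y$ we write $Y[\Omega]$ for the sum of its irreducible submodules with highest weight in $\Omega$.

Let $W_v$, for $v$ in a finite set $A$, be finite dimensional $H$-modules with all weights in $B$. For $J\subseteq A$ put $W_J:=\bigotimes_{v\in J}W_v$. A \emph{chain} consists of an ordering $v_1,\ldots,v_N$ of $A$ and submodules
\begin{equation}\label{eq:chain}
U_0=\C,\qquad U_j\subseteq U_{j-1}\otimes W_{v_j}\quad(1\leq j\leq N),
\end{equation}
such that all highest weights of all $U_j$ lie in $\Omega^+$. We call $U_N\subseteq W_A$ the \emph{end} of the chain.

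\begin{theorem}\label{thm:chains}
The module $W_A[\Omega]$ is a sum of ends of chains.
\end{theorem}

\begin{proof}
We claim that for nonempty $A$,
\begin{equation}\label{eq:step}
W_A[\Omega]\subseteq\sum_{J\subseteq A,\ 1\leq|J|\leq r}W_{A\setminus J}[\Omega]\otimes W_J.
\end{equation}
The theorem follows from this by induction on $|A|$, the case $A=\emptyset$ being clear. Indeed, let $U\subseteq W_{A\setminus J}[\Omega]$ be the end of a chain. Tensoring with $W_v$ changes highest weights by elements of $B$. So adding the factors of $W_J$ one by one shows that $(U\otimes W_J)[\Omega]$ is the end of a chain. By \eqref{eq:step} and complete reducibility, these ends span $W_A[\Omega]$.

To prove \eqref{eq:step}, fix $\chi\in\Omega$. We must show that the right-hand side contains all highest weight vectors of weight $\chi$.

Suppose first that $\chi+\rho\in Z$, and take any $v\in A$. An irreducible submodule of $W_{A\setminus\{v\}}$ whose product with $W_v$ has a constituent of highest weight $\chi$ has highest weight $\chi-\beta$ for some $\beta\in B$. This weight lies in $\Omega$, as $|\beta|\leq R$. So $J=\{v\}$ suffices.

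Now suppose that $\chi+\rho\notin Z$. Let $z$ be the point of $Z$ nearest to $\chi+\rho$ and put $\xi:=\chi+\rho-z$. Then $0<|\xi|\leq R$, and $z$ maximizes $\langle\xi,\cdot\rangle$ on $Z$. We record three consequences.
\begin{enumerate}
\item[(a)] \emph{The vector $\xi$ is dominant.} Let $\alpha$ be a positive root. Comparing $z$ with its reflection in $\alpha$ gives $\langle\xi,\alpha\rangle\langle z,\alpha\rangle\geq0$. If $\langle\xi,\alpha\rangle$ were negative, then so would be $\langle\xi+z,\alpha\rangle=\langle\chi+\rho,\alpha\rangle$.
\item[(b)] \emph{We have $\langle\xi,\chi\rangle>0$.} Indeed $\langle\xi,\chi\rangle=|\xi|^2+\langle\xi,z-\rho\rangle$, and $\rho\in Z$.
\item[(c)] \emph{Let $p\leq r$ and let $\beta_1,\ldots,\beta_p\in B$ satisfy $\langle\xi,\beta_i\rangle>0$. If $\mu$ is a dominant weight and $\mu+\rho$ is $\mathcal W$-conjugate to $\chi+\rho-\sum_i\beta_i$, then $\mu\in\Omega$.} By maximality, when $z$ is written as in the definition of $Z$, each $\beta$ with $\langle\xi,\beta\rangle>0$ has coefficient $r$. Hence $z-\sum_i\beta_i\in Z$, and $\dist(\mu+\rho,Z)\leq|\xi|\leq R$.
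\end{enumerate}

Let $W_v^+\subseteq W_v$ be the sum of the weight spaces whose weights $\beta$ have $\langle\xi,\beta\rangle>0$. By (a) it is a $\mathfrak b$-submodule. Let $C$ be the tensor product, over $v\in A$, of the two-term complexes $W_v^+\to W_v$. Its term in cohomological degree $-p$ is
\[
C_p=\bigoplus_{|J|=p}W_J^+\otimes W_{A\setminus J},\qquad\text{where }W_J^+:=\bigotimes_{v\in J}W_v^+.
\]
Its only cohomology is $\bigotimes_v(W_v/W_v^+)$, in degree zero. By (b) the weight $\chi$ does not occur in this module. Writing $\mathbb H$ for Lie algebra hypercohomology and a subscript for a weight space, we get
\begin{equation}\label{eq:zero}
\mathbb H^0(\n,C)_\chi=0.
\end{equation}

For $A'\subseteq A$ let $K_{A'}\subseteq W_{A'}$ be the sum of the submodules $W_{A''}[\Omega]\otimes W_{A'\setminus A''}$, taken over all $A''\subseteq A'$ with $1\leq|A\setminus A''|\leq r$. Thus $K_A$ is the right-hand side of \eqref{eq:step}. Put $Q_{A'}:=W_{A'}/K_{A'}$. Since $K_{A'}\otimes W_v\subseteq K_{A'\cup\{v\}}$ for $v\notin A'$, the complex $C$ has a quotient complex $D$ with terms
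\[
D_p=\bigoplus_{|J|=p}W_J^+\otimes Q_{A\setminus J}.
\]
We show that
\begin{equation}\label{eq:vanish}
H^{p-1}(\n,D_p)_\chi=0\qquad\text{for all }p\geq1.
\end{equation}
For $p>r$ this holds because $p-1>\dim\n$. Let $1\leq p\leq r$ and $|J|=p$. The $\mathfrak b$-module $W_J^+$ has a filtration with one-dimensional quotients, of weights $\beta_1+\cdots+\beta_p$ as in (c). By Kostant's theorem \cite{Kos}, all weights in the $\n$-cohomology of the irreducible module of highest weight $\mu$ are of the form $\sigma(\mu+\rho)-\rho$ with $\sigma\in\mathcal W$. So by (c), only constituents of $Q_{A\setminus J}$ with highest weight in $\Omega$ can contribute to \eqref{eq:vanish}. There are none, because $K_{A\setminus J}$ contains $W_{A\setminus J}[\Omega]$.

By \eqref{eq:vanish} we have $\mathbb H^{-1}(\n,D/D_0)_\chi=0$. Hence the map $H^0(\n,D_0)_\chi\to\mathbb H^0(\n,D)_\chi$ is injective. On the other hand, the composition
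\[
H^0(\n,C_0)_\chi\longrightarrow H^0(\n,D_0)_\chi\longrightarrow\mathbb H^0(\n,D)_\chi
\]
factors through $\mathbb H^0(\n,C)_\chi$, so it is zero by \eqref{eq:zero}. Therefore the first arrow is zero. As $C_0=W_A$ and $D_0=W_A/K_A$, this says that every highest weight vector of weight $\chi$ lies in $K_A$.
\end{proof}

\begin{rem}\label{rem:signs}
In the next section the $W_v$ are super vector spaces, whose parity is given by a central element of $H$, and tensor factors are reordered by the sign rule. The proof above applies unchanged, since all it uses about reordering is that it is coherent and $H$-equivariant.
\end{rem}

\section{A proof of Theorem \ref{thm:main2}}\label{sec:proof}
The quotient $\C S_M/I_m$ is a space of invariants of a Lie superalgebra whose representations are not completely reducible. So Theorem~\ref{thm:chains} does not apply to it directly. We shall see, however, that the blocks of Durfee size exactly $m$ come from projective modules, and that these can be handled through the even part of the superalgebra. The smaller blocks are then treated with smaller values of $m$.

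Let $V=\C^{m|m}$ and $\g=\g_0\oplus\g_1=\mathfrak{gl}(V)$. The even part $\g_0$ is the Lie algebra of $H=\GL_m\times\GL_m$. Let $\theta=(I,-I)\in H$ be the parity operator of $V$. By a \emph{$\g$-module} we mean a finite dimensional supermodule on which $\g_0$ integrates to a rational representation of $H$, with $\theta$ acting as the parity. Morphisms are even. A \emph{mixed tensor space} is a tensor product of copies of $V$ and $V^*$. We need two classical results, for which \cite{CW} is a general reference.
\begin{enumerate}
\item[(S)] (Sergeev \cite{Ser}, Berele and Regev \cite{BR}.) We have $V^{\otimes M}=\bigoplus_{d(\lambda)\leq m}\mathbb S_\lambda(V)\otimes S^\lambda$, with each $\mathbb S_\lambda(V)$ irreducible. The map $\C S_M\to\End_\g(V^{\otimes M})$ is surjective with kernel $I_m$. Consequently every morphism between mixed tensor spaces is a linear combination of diagrams, that is, of compositions of permutations, contractions and their duals.
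\item[(K)] (Kac \cite{Kac}.) Typical irreducible $\g$-modules are projective.
\end{enumerate}
If $d(\lambda)=m$, then $\mathbb S_\lambda(V)$ is typical. Indeed, its highest weight is $(\lambda_1,\ldots,\lambda_m\mid\nu_1,\ldots,\nu_m)$ with $\nu_j=\lambda_j'-m\geq0$, where $\lambda'$ is the conjugate partition. Typicality means that $\lambda_i+\nu_j+m+1-i-j\neq0$ for all $i,j\leq m$. These numbers are positive because $\lambda_i\geq m$.

For an $H$-module $U$ let $\Ind U:=\mathcal U(\g)\otimes_{\mathcal U(\g_0)}U$, where $\mathcal U$ denotes the enveloping algebra. As an $H$-module it is $\Lambda\g_1\otimes U$. The functor $\Ind$ is left adjoint to restriction, so $\Ind U$ is projective. For each $\g$-module $Y$ there is a natural surjection $\varepsilon_Y:\Ind Y\to Y$. Put $P:=\Ind\C$; then $\Ind Y\cong P\otimes Y$.

The tensor product of a projective module $Q$ with any $\g$-module is projective. Since $Q^*$ is a direct summand of $Q^*\otimes Q\otimes Q^*$, it is projective too. So projective modules are injective.

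Call a $\g$-module \emph{$s$-small} if it is a direct summand of a direct sum of mixed tensor spaces, each having at most $s$ factors. We identify the weights of $H$ with $\Z^{2m}$ and write $|\cdot|_1$ for the $\ell^1$-norm.

\begin{lemma}\label{lem:small}
If all highest weights $\chi$ of an $H$-module $U$ satisfy $|\chi|_1\leq L$, then $\Ind U$ is $(L+4m^2)$-small.
\end{lemma}

\begin{proof}
The irreducible $H$-module of highest weight $\chi$ is a summand of the restriction of a mixed tensor space $T$ with $|\chi|_1$ factors. Since $\Ind T\cong P\otimes T$, it suffices to show that $P$ is $4m^2$-small.

Let $s=\dim\g_1=2m^2$. The $H$-invariant vector $\theta^{\otimes s}$ defines a morphism $P\to\End(V)^{\otimes s}$. We claim that it is injective. Let $X_1,\ldots,X_d$ be distinct elements of a fixed basis of $\g_1$. Each term of $X_1\cdots X_d\cdot\theta^{\otimes s}$ has at most $d$ odd tensor factors. The component in which precisely the first $d$ factors are odd is
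\[
\sum_{\sigma\in S_d}\pm[X_{\sigma(1)},\theta]\otimes\cdots\otimes[X_{\sigma(d)},\theta]\otimes\theta^{\otimes(s-d)}.
\]
The map $X\mapsto[X,\theta]=2X\theta$ is injective on $\g_1$. Hence these components, for the various $d$-element subsets of the basis, are linearly independent. Applying this to the terms of top degree of a nonzero element of $P$ proves the claim. As $P$ is an injective module, it is a summand of $\End(V)^{\otimes s}$.
\end{proof}

Now let $A$ be a set of nodes as in Section~\ref{sec:framework}. For $v\in A$ let $W_v$ be the mixed tensor space with a factor $V$ for each output of $v$ and a factor $V^*$ for each input. Then $W_A\cong\End(V^{\otimes M})$, and (S) identifies $\C S_M/I_m$ with the space of morphisms $\C\to W_A$.

\begin{prop}\label{prop:layer}
The image of $I_{m-1}$ in $\C S_M/I_m$ lies in the span of the diagrams of cutwidth at most $w_m$.
\end{prop}

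\begin{proof}
We apply Section~\ref{sec:chains} to $H$, with the standard inner product and with
\[
B:=\{\beta\in\Z^{2m}\mid|\beta|_1\leq\Delta\},\qquad R:=\Delta+m\sqrt{2m}.
\]
Then $|B|\leq(4m+1)^\Delta$, $r\leq m^2$ and $|\rho|_1\leq m^2/2$. Every $\chi\in\Omega^+$ therefore satisfies
\[
|\chi|_1\leq2|\rho|_1+r\Delta|B|+\sqrt{2m}\,R+r\Delta\leq m^2(\Delta|B|+3\Delta+3)\leq w_m-4m^2.
\]
So by Lemma~\ref{lem:small}, the modules $\Ind U_j$ are $w_m$-small for every chain $(U_j)$. The weights of $P^*$ are sums of distinct odd roots, so their coordinates have absolute value at most $m$. Thus they have length at most $R$. Since $\rho\in Z$, all highest weights of the $H$-module $P^*$ lie in $\Omega$.

Let $x$ belong to the block of a partition $\lambda$ with $d(\lambda)=m$, and regard it as a morphism $\C\to W_A$. Its image lies in the submodule $Q\otimes Q^*$, where $Q=\mathbb S_\lambda(V)\otimes S^\lambda$. By (K) this submodule is projective, hence injective. So $x$ extends along the embedding $\iota:\C\to P^*$ dual to $\varepsilon_\C$. That is, $x=\varphi\circ\iota$ for a morphism $\varphi:P^*\to W_A$.

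The image of $\varphi$ lies in $W_A[\Omega]$. By Theorem~\ref{thm:chains} and complete reducibility for $H$, we can write $\varphi=\sum_i\varphi_i$, where each $\varphi_i$ is an $H$-linear map into the end of a chain. Since $P^*$ is projective, $\varepsilon_{P^*}$ has a $\g$-linear section $\tau$. By naturality of $\varepsilon$,
\[
x=\varphi\circ\varepsilon_{P^*}\circ\tau\circ\iota=\sum_i\varepsilon_{W_A}\circ\Ind(\varphi_i)\circ\tau\circ\iota.
\]
Thus $x$ is a sum of $\g$-linear maps of the form $\C\to\Ind U_N\to W_A$. Here $U_N$ is the end of a chain, and the second arrow is the $\g$-linear extension of the inclusion.

Consider one such chain. The inclusion $U_j\subseteq U_{j-1}\otimes W_{v_j}\subseteq(\Ind U_{j-1})\otimes W_{v_j}$ extends to a morphism
\begin{equation}\label{eq:link}
\Ind U_j\longrightarrow(\Ind U_{j-1})\otimes W_{v_j}.
\end{equation}
Compose these morphisms for $j=N,\ldots,1$, and then apply $\varepsilon_\C$ to the factor $\Ind U_0$. The result is a morphism $\Ind U_N\to W_A$ that restricts to the inclusion on $U_N$. So it equals the second arrow above.

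Because $\Ind U_j$ is $w_m$-small, its identity map is a sum of morphisms that factor through mixed tensor spaces $T_j$ with at most $w_m$ factors. Inserting these sums, we write $x$ as a sum of compositions of morphisms
\[
\C\to T_N,\qquad T_j\to T_{j-1}\otimes W_{v_j}\quad(j=N,\ldots,1),\qquad T_0\to\C.
\]
By (S) we may expand each of these into diagrams. Each resulting composition is a diagram on $A$ times a scalar, which accounts for the closed loops. In this diagram, any strand from a node in $\{v_1,\ldots,v_j\}$ to a node outside this set passes through a factor of $T_j$. Hence the cutwidth is at most $w_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
The case $M=0$ is trivial, so let $M\geq1$. Then $I_0$ is the whole group algebra. Let $E$ be the span of the diagrams of cutwidth at most $w_m$. Since $w_j$ increases with $j$, Proposition~\ref{prop:layer} applied to $\C^{j|j}$ gives $I_{j-1}\subseteq E+I_j$ for $j=1,\ldots,m$. Hence $\C S_M=E+I_m$. Both subspaces are defined over $\Q$, so the same equality holds over $\Q$.
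\end{proof}

\section{Exponential rank and partition functions}\label{sec:exp}
The \emph{size} of a graph or fragment is its number of unlabeled vertices and circles. Throughout the proof of Theorem~\ref{thm:exp} we use a generic tensor network to find linear relations between fragments.

Fix $k$, and let $m=2k$ and $V=\field^{m|m}$. Take generic even supersymmetric tensors $h_d$ in $V^{\otimes d}$, for $0\leq d\leq\Delta$, and $b$ in $(V^*)^{\otimes2}$. Let $S$ be the free supercommutative algebra generated by their independent coordinates and one further even variable $y$. For $F\in\F_l$, place $h_d$ at each unlabeled vertex of degree $d$, place $y$ on each circle and $b$ on each other edge, and contract. This gives an element
\[
p(F)\in S\otimes(V^*)^{\otimes l}.
\]
Since $S$ has finitely many generators, its elements of degree at most $N$ form a space of dimension $N^{O(1)}$.

\begin{lemma}\label{lem:generic}
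If $\rk(M_{f,2k})<(2k-1)!!$, then the kernel of $p$ on $\field\F_l$ is contained in $\I_l$.
\end{lemma}

\begin{proof}
Let $p(\gamma)=0$. By homogeneity we may assume that all fragments in $\gamma$ have the same number of circles and the same number of vertices of each degree. Then $\gamma$ is the image of some $x\in\field S_M$ under the map $\pi\mapsto F_\pi$, for a single $F$.

Let $\Gamma$ be the group that permutes the legs within each node, the edge nodes among themselves, and the unlabeled vertices of each degree among themselves. It acts on diagrams without changing the isomorphism class of $F_\pi$. After averaging we may therefore assume that $x$ is $\Gamma$-invariant. The multilinear form given by contraction along $x$ is then, up to a nonzero scalar, the polarization of $p(\gamma)$. So it vanishes. By (S) we get $x\in I_m$, and Lemma~\ref{lem:hook} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
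Since $(2k-1)!!$ grows faster than any exponential function, (i) implies (ii).

Assume (ii) and put $w=w(k)$. Choose $a$ such that, for each $j\leq2w$, the space $\field\F_j/\I_j$ is spanned by fragments of size at most $a$. By Proposition~\ref{prop:fragments}, the space $\field\F_l/\I_l$ is spanned by fragments of cutwidth at most $w$. Let $F$ be one of these, with an ordering that witnesses the cutwidth. The open ends divide the unlabeled vertices into $l+1$ intervals, some possibly empty. We count the circles with the first interval.

At most $2w$ edges leave each interval. By the substitution property we may therefore replace each interval, modulo $\I_l$, by a linear combination of fragments of size at most $a$. This creates at most $w$ further circles per interval. So $\field\F_l/\I_l$ is spanned by fragments of size at most $(a+w)(l+1)$. Their images under $p$ have degree $O(l+1)$ in $S$. Lemma~\ref{lem:generic} now gives
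\[
\rk(M_{f,l})\leq(4k)^l\,(l+2)^{O(1)},
\]
which proves (i).

We turn to the algorithm. An \emph{elementary step} adds to a fragment either a circle or one vertex, and then relabels the open ends. The new vertex may have loops, may be attached to some of the existing open ends, and may carry new open ends. We allow only steps that begin and end with at most $w$ open ends, so there are finitely many. A \emph{prefix} is a fragment built from the empty graph by elementary steps. The prefixes without open ends are precisely the graphs of cutwidth at most $w$.

By the substitution property, each step induces a linear map between two of the finite dimensional spaces $\field\F_l/\I_l$ with $l\leq w$. The constants of the algorithm are the matrices of these maps, the class of the empty graph, and the functional $f$ on $\field\F_0/\I_0$. With them, $f$ can be evaluated in linear time on any graph that is given as a sequence of steps.

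Let $G$ have size $N$ and treewidth $t$. First compute $p(G)$. A tree decomposition of width $O(t)$ can be found in time $2^{O(t)}N^{O(1)}$ \cite{Kor}. It yields a binary tree whose leaves are the vertices of $G$, such that $O(\Delta t)$ edges leave the set of leaves below any node. Contract the network along this tree, as in \cite{MS}. Every intermediate tensor has $2^{O(t)}$ entries, each of degree $O(N)$ in $S$. So this takes $2^{O(t)}N^{O(1)}$ operations.

Next, for $j=0,\ldots,N$ and $l\leq w$, construct a list of prefixes of size $j$ with $l$ open ends whose images under $p$ form a basis for the span of the images of all such prefixes. An elementary step acts linearly on $p(F)$. So the lists for $j+1$ are obtained by applying all steps to the lists for $j$ and performing Gaussian elimination. This takes $N^{O(1)}$ operations.

Let $G_1,\ldots,G_s$ be the list for $j=N$ and $l=0$. By (S), the map $\pi\mapsto p(G_\pi)$ vanishes on $I_m$. Hence, by Theorem~\ref{thm:main2}, the linear system $p(G)=\sum_ic_i\,p(G_i)$ has a solution. Find one. By Lemma~\ref{lem:generic} we have $f(G)=\sum_ic_if(G_i)$, and the right-hand side can be evaluated as described above.
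\end{proof}

Finally we give a finite test for the equality of two invariants. Its proof combines Theorem~\ref{thm:main} with the usual shortest witness argument for weighted automata.

\begin{corollary}\label{cor:test}
Let $f$ and $g$ be graph invariants such that $M_{f,2k}$ and $M_{g,2k}$ both have rank less than $(2k-1)!!$. Put
\[
D:=\sum_{l=0}^{w(k)}\bigl(\rk(M_{f,l})+\rk(M_{g,l})\bigr).
\]
If $f$ and $g$ agree on all graphs in $\G$ of cutwidth at most $w(k)$ and size less than $D$, then $f=g$.
\end{corollary}

\begin{proof}
Suppose that $u:=f-g$ is nonzero. The coefficients in \eqref{eq:main} do not depend on the invariant. So $u(G)\neq0$ for some $G$ of cutwidth at most $w(k)$. Choose such a $G$ of minimal size $N$, and order its vertices and circles so as to witness the cutwidth. For $0\leq j\leq N$, cutting after the first $j$ of them gives $G=F_j*H_j$, where $F_j$ and $H_j$ have at most $w(k)$ open ends.

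If $i<j$ and $F_i$ and $F_j$ have the same number of open ends, then $F_i*H_j$ has cutwidth at most $w(k)$ and is smaller than $G$. Hence $u(F_i*H_j)=0$. Thus the indices $j$ with $F_j\in\F_l$ give a triangular submatrix of $M_{u,l}$ with nonzero diagonal. Summing over $l$ we obtain $N+1\leq D$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:mixed}
Let $n\geq1$ and $w=w(3n^2)$. Two mixed partition functions with at most $n$ colors agree on $\G$ if and only if they agree on the graphs in $\G$ of cutwidth at most $w$ and size less than $2(w+1)n^w$. In particular, for models with algebraic weights, equality on $\G$ is decidable.
\end{corollary}

\begin{proof}
The ranks are at most $n^l$ by \cite{RS}. For $k=3n^2$ we have $(2k-1)!!\geq k!>(k/3)^k=n^{2k}$. Now apply Corollary~\ref{cor:test}.
\end{proof}

For ordinary $n$-color vertex models one can take $k=n+1$, because the antisymmetrizer on $n+1$ strands vanishes. In the language of \cite{DR}, the closed orbit attached to the part of degree at most $\Delta$ of a model is thus determined by the values of the partition function on graphs of cutwidth at most $w(n+1)$.

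\begin{rem}
A bound on the degree is necessary for a finite description as in Theorem~\ref{thm:exp}. Indeed, $G\mapsto\prod_va_{\deg v}$ has all ranks equal to one for any sequence $(a_d)$. We do not know whether Theorem~\ref{thm:main} holds with a bound on the treewidth that is independent of $\Delta$, or whether such a statement holds in positive characteristic.
\end{rem}

\end{document}
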